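\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\makeatletter\let\c@equation\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\IR}{{\mathbb R}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\cala}{{\mathcal A}}
\newcommand{\calb}{{\mathcal B}}
\newcommand{\calc}{{\mathcal C}}
\newcommand{\calf}{{\mathcal F}}
\newcommand{\calg}{{\mathcal G}}
\newcommand{\call}{{\mathcal L}}
\newcommand{\caln}{{\mathcal N}}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\hdim}{\operatorname{hdim}}
\newcommand{\bary}{\operatorname{bar}}
\newcommand{\eub}[1]{\underline{E}#1}
\newcommand{\edub}[1]{\underline{\underline{E}}#1}

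\begin{document}

\title{On classifying spaces for groups acting on $\CAT(0)$-spaces:
parabolic isometries and dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group $G$ acting properly on a complete $\CAT(0)$-space of dimension at
most $d$ has a model for $\eub{G}$ of dimension at most $d$. This includes
$d=2$, and the space need not be proper or separable. For the family of
virtually cyclic subgroups we obtain the optimal bound $d+1$ also in the
presence of parabolic isometries, if $G$ is countable and the injectivity
radius at distance $r$ from a base point decays at most like $e^{-Ar^2}$.
This covers every action with finite critical exponent.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

We write $\eub{G}$ and $\edub{G}$ for the classifying spaces of a group $G$
for the families of finite and of virtually cyclic subgroups. The
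commensurator of an infinite cyclic subgroup $C\subseteq G$ is denoted by
$N_G[C]$. For a metric space $X$, let $\dim_c(X)$ be the supremum of the
topological dimensions of its compact subsets. It is at most the topological
dimension of $X$. We will replace semisimplicity by the following bound on
how quickly an action can collapse.

\begin{condition}\label{cond:G}
A group $H$ acting isometrically on $X$ satisfies \emph{condition} (G) if
there are $x_0\in X$ and $A>0$ such that for every $x\in X$ the set
\[
\bigl\{h\in H \;\big|\; d_X(x,hx)\le e^{-A(1+d_X(x,x_0)^2)}\bigr\}
\]
generates a finite group.
\end{condition}

For torsionfree $H$ this is a Gaussian lower bound for the injectivity radius.
The main result, whose proof is completed in Section~\ref{sec:passage}, is

\begin{theorem}\label{the:main}
Let $X$ be a complete $\CAT(0)$-space and let $d\ge 0$ be any integer with
$\dim_c(X)\le d$. Let a discrete group $G$ act on $X$ properly by isometries.
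\begin{enumerate}
\item The space $\eub{G}$ has a $G$-$CW$-model of dimension at most $d$. For
a cocompact action it can be chosen with finitely many orbits of cells.
\item Assume for every parabolic element $c\in G$ that
$N_G[\langle c\rangle]$ is countable and that each of its finitely generated
subgroups satisfies condition~{\rm(G)}. Then $\edub{G}$ has a $G$-$CW$-model
of dimension at most $d+1$.
\end{enumerate}
\end{theorem}

The assumption in (ii) is empty for semisimple actions, and countability is
automatic if $X$ is separable. Both bounds are attained by $\IZ^d$ for
$d\ge2$ (see~\cite[Example~5.21]{LW}).

L\"uck~\cite[Theorem~0.1]{Lueck} proved (i) for proper $X$ and $d\ne2$, and
(ii) if in addition the action is semisimple. Other models in the semisimple
case are due to Farley~\cite{Farley}. Degrijse and Petrosyan~\cite{DP}
obtained the corresponding bounds for the Bredon cohomological dimensions when
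$X$ is separable, and they also treat infinite stabilizers. They too need
semisimplicity for (ii), and for $d=2$ their result gives only a
$3$-dimensional model for $\eub{G}$. Parabolic elements are allowed
in~\cite{DKP}, where finite-dimensional models for $\edub{G}$ are found for
discrete subgroups of $GL_n(\IR)$.

The case $d=2$ of (i) does not follow from a cohomological bound, since there
are groups of cohomological dimension two and geometric dimension three for
proper actions (see~\cite{BLN}, and~\cite{OAI} for a torsionfree example).
Polyhedral approximations of locally compact, geodesically complete
$2$-dimensional spaces are constructed in~\cite{NSY}. We will not need that
$\dim_c(X)$ equals the topological dimension (see~\cite{Kleiner,Lytchak}).

Let $\hdim$ denote the least dimension of a model. The inequality
\begin{equation}\label{ineq}
\hdim(\eub{G})-1\le\hdim(\edub{G})\le\hdim(\eub{G})+1
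\end{equation}
was considered in~\cite{LW}. Its left half always holds
(see~\cite[Corollary~5.4]{LW}), while its right half can fail
(see~\cite{DP2}). The next two corollaries, proved at the end of
Section~\ref{sec:passage}, make no assumption on the type of the isometries.

\begin{corollary}\label{cor:growth}
Let $G$ act isometrically on a complete $\CAT(0)$-space $X$ with
$\dim_c(X)\le d$. Suppose that for some $x_0\in X$ and $B>0$ we have
\[
\bigl|\{g\in G\mid d_X(x_0,gx_0)\le r\}\bigr|\le e^{B(1+r^2)}
\quad\text{for all } r\ge0,
\]
as is the case if the critical exponent is finite. Then $\hdim(\eub{G})\le d$
and $\hdim(\edub{G})\le d+1$. If $\hdim(\eub{G})=d$, then~\eqref{ineq} holds.
\end{corollary}

\begin{corollary}\label{cor:manifold}
Let $M$ be a Hadamard manifold of dimension $n$. Suppose that for some $B>0$
its sectional curvature at distance $r$ from a base point is at least
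$-B(1+r^2)$. Then $\hdim(\edub{G})\le n+1$ for every group $G$ acting properly
and isometrically on $M$.
\end{corollary}

Condition (G) does not imply a Margulis lemma. For instance, if $H$ acts
properly and cocompactly on a $\CAT(0)$-space $Y$, then its action on the
warped product $\IR\times_{e^t}Y$ satisfies (G), and every element of infinite
order is parabolic of translation length zero. We have not been able to decide
whether the assumption in Theorem~\ref{the:main}~(ii) can be dropped
altogether.

A parabolic element has no axis. We use periodic curves instead and smooth them
by repeated averaging. After $n$ steps a family of curves with more than $d$
parameters has exponentially small volume, while it has moved only a distance
$o(\sqrt n)$. Condition (G) then allows us to lower the dimension of the
parameter space.

\section{Families of subgroups and $\CAT(0)$-spaces}\label{sec:prelim}

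Let $\calf$ be a family of subgroups of $G$. A model for $E_{\calf}(G)$ is a
$G$-$CW$-complex whose $H$-fixed point set is contractible for $H\in\calf$ and
empty otherwise. It receives a $G$-map, unique up to $G$-homotopy, from every
$G$-$CW$-complex with isotropy in $\calf$. For an infinite cyclic subgroup
$C=\langle c\rangle$ put
\[
\calg(C)=\{H\subseteq N_G[C]\mid [H:H\cap C]<\infty\}.
\]
Define a homomorphism $\chi\colon N_G[C]\to\IQ^\times$ by requiring
$gc^ag^{-1}=c^{\chi(g)a}$ for sufficiently divisible $a$. The pushout
of~\cite[Theorem~2.3 and Remark~2.5]{LW} gives

\begin{lemma}\label{lem:LW}
If $\hdim(\eub{G})\le d$ and $\hdim(E_{\calg(C)}(N_G[C]))\le d+1$ for every
infinite cyclic $C\subseteq G$, then $\hdim(\edub{G})\le d+1$.
\end{lemma}

From now on $X$ is a complete $\CAT(0)$-space with $\dim_c(X)\le d$, and $G$
acts on $X$ properly by isometries. Here proper means that each point has a
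neighborhood $U$ with $gU\cap U\neq\emptyset$ for only finitely many $g$. We
assume $d\ge1$, since otherwise $X$ is a point and $G$ is finite.

We use the following facts (see~\cite[Chapters~II.2 and~II.6]{BH}). A non-empty
closed convex set has a convex distance function and a $1$-Lipschitz nearest
point projection, and it contains a fixed point of every finite group
preserving it. A decreasing sequence of non-empty bounded closed convex sets
has non-empty intersection, since the projections of a base point form a Cauchy
sequence. The translation length $\ell(g)=\inf_x d_X(x,gx)$ satisfies
$\ell(g^j)=|j|\,\ell(g)$.

A measurable map $f$ from a probability space to a compact subset of $X$ has a
\emph{barycenter} $\bary(f)$, the point $x$ minimizing $\int d_X(f,x)^2$.
By~\cite[Theorem~6.3 and Proposition~4.4]{Sturm} we have
\begin{align}
d_X(\bary(f),\bary(f'))&\le \textstyle\int d_X(f,f');\label{bar1}\\
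d_X(\bary(f),x)^2&\le \textstyle\int d_X(f,x)^2-\int d_X(f,\bary(f))^2
\quad\text{for } x\in X.\label{bar2}
\end{align}
The dimension of $X$ enters only through Helly's theorem, in the form proved by
Ivanov~\cite[Theorem~1.1]{Ivanov}.

\begin{theorem}\label{the:Helly}
Finitely many convex subsets of $X$ have a common point if any $d+1$ or fewer
of them do.
\end{theorem}

\section{Convex sets and $CW$-dimension}\label{sec:convex}

For $A\subseteq X$ let $V(A)$ be the realization of the simplicial set whose
set of $n$-simplices is $A^{n+1}$. It is contractible if $A\ne\emptyset$. We
have $V(A)\cap V(A')=V(A\cap A')$ and $V(X)^F=V(X^F)$ for $F\subseteq G$. Hence
$V(X)$ is a model for $\eub{G}$. For a collection $\cala$ of subsets put
$V(\cala)=\bigcup_{A\in\cala}V(A)$.

Call $A$ \emph{hull-closed} if it contains the closed convex hull of each of
its finite subsets. Open balls and directed unions of closed convex sets are
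hull-closed, and so are intersections of hull-closed sets. The next lemma is an
equivariant version of Wegner's sweeping argument for convex sets in $\IR^d$
(see~\cite{Wegner}).

\begin{lemma}\label{lem:sweep}
Let $H\subseteq G$ be a finite subgroup and $I$ a finite $H$-set. Let
$(A_i)_{i\in I}$ be hull-closed sets with $hA_i=A_{hi}$, such that
$A_i\cap A_{hi}=\emptyset$ whenever $hi\ne i$. Then $\bigcup_iV(A_i)$ is
$H$-homotopy equivalent to a finite $H$-$CW$-complex of dimension at most
$d-1$.
\end{lemma}

\begin{proof}
Discard the empty $A_i$. Let $\caln$ be the nerve, whose simplices are the
subsets $\sigma\subseteq I$ for which $A_\sigma=\bigcap_{i\in\sigma}A_i$ is
non-empty. The vertices of a simplex lie in distinct orbits, so $\caln$ is an
$H$-$CW$-complex. Consider the projections
\[
\textstyle\bigcup_iV(A_i)\longleftarrow
\bigcup_\sigma V(A_\sigma)\times|\sigma|\longrightarrow\caln .
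\]
Let $F\subseteq H$. If $A_i$ meets $X^F$, then $i\in I^F$. Conversely,
$A_\sigma$ meets $X^F$ for every simplex $\sigma\subseteq I^F$, because it is
$F$-invariant and hull-closed. So the $F$-fixed point sets form the same
diagram for the sets $A_i\cap X^F$, $i\in I^F$. By the nerve theorem both
projections are therefore $H$-homotopy equivalences. It remains to treat
$\caln$.

Choose a finite $H$-invariant set $S$ meeting every non-empty $A_\sigma$, and
let $C_i\subseteq A_i$ be the closed convex hull of $S\cap A_i$. The $C_i$ have
nerve $\caln$. As they are bounded, closed and convex, their closed
$\epsilon$-neighborhoods have nerve $\caln$ for some $\epsilon>0$.

Fix $o\in X^H$. For $t\in(0,\infty)^{H\backslash I}$ and a simplex $\sigma$,
possibly empty, put
\[
C_i(t)=\{x\mid d_X(x,C_i)\le t_{Hi}\},\qquad
w_\sigma(t)=d_X\bigl(o,\textstyle\bigcap_{i\in\sigma}C_i(t)\bigr).
\]
The functions $w_\sigma$ are convex, because $d_X(o,-)$ and $d_X(-,C_i)$ are.
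So we can fix $t\in(0,\epsilon)^{H\backslash I}$ at which all of them are
differentiable. Let $x_\sigma$ be the point of $\bigcap_{i\in\sigma}C_i(t)$
nearest to $o$, and put
\[
b(\sigma)=\{i\in\sigma\mid(\partial w_\sigma/\partial t_{Hi})(t)\ne0\}.
\]
We claim for $\tau\subseteq\sigma$ that
\begin{equation}\label{basis}
w_\tau(t)=w_\sigma(t)\iff b(\tau)=b(\sigma)\iff b(\sigma)\subseteq\tau.
\end{equation}
If the non-negative function $w_\sigma-w_\tau$ vanishes at $t$, so does its
gradient. Since $w_\tau$ does not depend on $t_{Hi}$ for
$i\in\sigma\setminus\tau$, we get $b(\tau)=b(\sigma)$, and hence
$b(\sigma)\subseteq\tau$. Now assume $b(\sigma)\subseteq\tau$. Increase the
coordinates $t_{Hi}$, $i\in\sigma\setminus\tau$, to obtain $t'$ with
$x_\tau\in C_i(t')$ for all $i\in\sigma$. Convexity gives
\[
w_\tau(t)\ge w_\sigma(t')\ge w_\sigma(t)+\nabla w_\sigma(t)\cdot(t'-t)
=w_\sigma(t).
\]
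This proves~\eqref{basis}.

Let $\beta=b(\sigma)$. We show that $\beta$ has at most $d$ elements. The sets
$C_i(t)$, $i\in\beta$, and the open ball of radius $w_\beta(t)$ around $o$ have
no common point. They acquire one if any of them is omitted, since
$w_{\beta\setminus\{i\}}(t)<w_\beta(t)$ by~\eqref{basis}. By
Theorem~\ref{the:Helly} there are at most $d+1$ of these sets.

Put $\widehat\beta=\{i\in I\mid x_\beta\in C_i(t)\}$. By~\eqref{basis} and the
uniqueness of nearest points, the simplices $\tau$ with $b(\tau)=\beta$ are
exactly those with $\beta\subseteq\tau\subseteq\widehat\beta$.

Filter $\caln$ by the $H$-subcomplexes
$\caln_a=\{\sigma\mid w_\sigma(t)\le a\}$. The complex $\caln_0$ is empty or a
simplex fixed pointwise by $H$. At each later step we attach simplices
$\widehat\beta$ along the union of their faces not containing
$\beta\ne\emptyset$. They are otherwise disjoint, and each is fixed pointwise
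by its stabilizer. If $\widehat\beta\neq\beta$, the simplex deformation
retracts onto this union of faces. If $\widehat\beta=\beta$, we attach a cell
of dimension at most $d-1$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $\cala\subseteq\cala'$ be $G$-invariant collections of convex sets. Suppose
that every point of every $A'\in\cala'$ has a neighborhood in $A'$ which lies
in a member of $\cala$. Then $V(\cala)\to V(\cala')$ is a $G$-homotopy
equivalence.
\end{lemma}

\begin{proof}
Let $Y\ne\emptyset$ be convex, and let $\calc$ be a collection of convex
subsets of $Y$ whose relatively open members cover $Y$. We first show that
$V(\calc)$ is contractible. By a direct limit argument we may assume that only
finitely many members are not open in $Y$. We use induction on their number,
for all $Y$ at once. If there are none, $V(\calc)$ and $Y$ are both homotopy
equivalent to the nerve of $\calc$. Otherwise remove such a member $A$ to get
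$\calc'$. Then $V(\calc')$, $V(A)$ and their intersection
$V(\{A\cap A'\mid A'\in\calc'\})$ are contractible, and hence so is $V(\calc)$.

We may add to $\cala$ and $\cala'$ all convex subsets of members of $\cala$.
Now adjoin the members $A'$ of $\cala'$ one at a time. Each $V(A')$ is attached
along a contractible subcomplex, so the inclusion is a homotopy equivalence.
The same argument applies after intersecting all sets with $X^F$ for
$F\subseteq G$.
\end{proof}

Call an inclusion $K\subseteq L$ of $G$-$CW$-complexes a \emph{$d$-extension}
if it extends to a $G$-homotopy equivalence $K'\to L$, where $K'$ arises from
$K$ by attaching equivariant cells of dimension at most $d$. This property is
preserved by pushouts, compositions and unions of continuous well-ordered
chains. For the last two, transport the attaching maps of each step along the
equivalence constructed so far and make them cellular.

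An open ball $B_r(x)$ is \emph{small} if $r>0$ is rational and
$d_X(x,gx)\ge6r$ for all $g\notin G_x$. Every point is the center of a small
ball. For two small balls $B=B_r(x)$ and $B'=B_{r'}(x')$, only finitely many
$g$ satisfy $gB\cap B'\ne\emptyset$. Indeed, by symmetry we may assume
$r'\le r$, and then all such $g$ lie in one coset of $G_x$. Call a hull-closed
set \emph{tame} if its distinct translates are disjoint and every small ball
meets only finitely many of them.

\begin{lemma}\label{lem:step}
Let $L=\bigcup_{j=1}^kG\cdot V(A_j)$ for tame sets $A_1,\dots,A_k$, where
$k\ge0$. Let $D$ be a non-empty $G_x$-invariant hull-closed subset of a small
ball $B_r(x)$. Then $D$ is tame, and $L\subseteq L\cup G\cdot V(D)$ is a
$d$-extension which needs only finitely many orbits of cells.
\end{lemma}

\begin{proof}
Tameness follows from the remarks above. The inclusion is a pushout of
$G\times_{G_x}(L\cap V(D))\to G\times_{G_x}V(D)$. Let $I$ be the finite
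$G_x$-set of those translates of the $A_j$ which meet $D$.
Lemma~\ref{lem:sweep}, applied to their intersections with $D$, gives a
$G_x$-homotopy equivalence $Z\to L\cap V(D)$ with $Z$ finite of dimension at
most $d-1$. Its mapping cone is $G_x$-contractible, as is $V(D)$.
\end{proof}

For separable $X$ the last two lemmas suffice. In general we add an induction
on the cardinality in the manner of Davies~\cite{Davies}.

\begin{proof}[Proof of Theorem~\ref{the:main}~(i)]
If the action is cocompact, finitely many orbits of small balls cover $X$. The
claim then follows from Lemma~\ref{lem:step} and Lemma~\ref{lem:cover}.

For $a,b\in X$ let $T(a,b)$ be the set of $g\in G$ such that $a$ and $gb$ lie
in a common small ball. This set is countable. Indeed, for each radius $r$
which occurs fix one small ball $B_r(x)$ containing $a$. The elements $g$
belonging to this radius satisfy $d_X(g^{-1}x,b)<3r$, so they lie in one coset
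of $G_x$.

Call $M\subseteq X$ \emph{saturated} if it is closed under taking midpoints and
$gM=M$ holds for all $a,b\in M$ and $g\in T(a,b)$. Every subset $S$ lies in a
smallest saturated set. It has cardinality at most $\max\{|S|,\aleph_0\}$ and
is the union of the saturations of the finite subsets of $S$.

For saturated $M$ let $A_M$ be the union of the closed convex hulls of the
finite subsets of $M$. It is hull-closed and $M$ is dense in it. If a small
ball meets $gA_M$ and $hA_M$, then $g^{-1}h\in T(a,b)$ for some $a,b\in M$, and
so $gA_M=hA_M$. Hence $A_M$ is tame, and $A_M\cap B_r(x)$ is $G_x$-invariant
for every small ball $B_r(x)$.

We prove by induction on $|M|$ that $L\subseteq L\cup G\cdot V(A_M)$ is a
$d$-extension for every $L$ as in Lemma~\ref{lem:step}. If $M$ is countable,
cover $A_M$ by a sequence of small balls $B_1,B_2,\ldots$ meeting it. Adjoin
the complexes $G\cdot V(A_M\cap B_j)$ successively by Lemma~\ref{lem:step}, and
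then apply Lemma~\ref{lem:cover}.

If $M$ is uncountable, it is the union of a continuous well-ordered chain of
saturated sets $M_\alpha$ of smaller cardinality with $M_0=\emptyset$. By the
induction hypothesis for $M_{\alpha+1}$ and $L\cup G\cdot V(A_{M_\alpha})$,
each inclusion
\[
L\cup G\cdot V(A_{M_\alpha})\subseteq L\cup G\cdot V(A_{M_{\alpha+1}})
\]
is a $d$-extension. These complexes form a continuous chain with union
$L\cup G\cdot V(A_M)$, which completes the induction. Finally take $M=X$ and
$L=\emptyset$.
\end{proof}

\section{Commensurators and periodic curves}\label{sec:curves}

Fix an infinite cyclic subgroup $C=\langle c\rangle$ of $G$. In this section we
prove

\begin{theorem}\label{the:comm}
If $N_G[C]$ is countable and its finitely generated subgroups satisfy
condition~{\rm(G)}, then $\hdim(E_{\calg(C)}(N_G[C]))\le d+1$.
\end{theorem}

Deducing a dimension bound from the contraction of volumes is familiar from the
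theory of attractors (see~\cite{DO}). Our trace estimate resembles the one of
Li~\cite{Li} for harmonic functions, and the step from small volume to a
covering follows an idea of Szpilrajn~\cite{Sz}.

\begin{lemma}\label{lem:rank}
Let $U\subseteq\IR^m$ be open and let $u\colon U\to X$ be Lipschitz. For almost
every $y\in U$ there is a positive semidefinite quadratic form $q$ of rank at
most $d$ such that
\[
d_X(u(y+v),u(y+w))=q(v-w)^{1/2}+o(|v|+|w|).
\]
\end{lemma}

\begin{proof}
By Kirchheim~\cite[Theorem~2]{Kirchheim} this formula holds almost everywhere
with a seminorm $s$ in place of $q^{1/2}$. Let $X_\omega$ be an ultralimit of
the pointed spaces $(X,j\cdot d_X,u(y))$ for $j\to\infty$. It is a complete
$\CAT(0)$-space, and $v\mapsto(u(y+v/j))_j$ embeds the normed space
$P=\IR^m/\ker s$ isometrically into it. So $P$ is Euclidean
(see~\cite[Proposition~II.1.14]{BH}).

Suppose $\dim P>d$. Choose $v_0,\dots,v_{d+1}$ which span a regular simplex of
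circumradius $1$ in $P$, and choose $r<1$ larger than the circumradius of its
facets. For large $j$, any $d+1$ of the balls $B_{r/j}(u(y+v_i/j))$ have a
common point. By Theorem~\ref{the:Helly} all of them do. This gives a point of
$X_\omega$ within distance $r$ of all $v_i$. Its projection to $P$ has the same
property, a contradiction.
\end{proof}

Let $\call$ be the set of Lipschitz curves $\gamma\colon\IR\to X$ such that
$\gamma(t+p)=c^p\gamma(t)$ holds for all $t$ and some integer $p\ge1$, called a
\emph{period} of $\gamma$. The group $\IR$ acts on $\call$ by the \emph{shifts}
$\gamma\mapsto\gamma(\,\cdot+s)$. This action is free, since $c^p$ preserves no
non-empty compact set. The group $N_G[C]$ acts by
\[
(g\cdot\gamma)(t)=g\,\gamma(t/\chi(g)).
\]
The element $g$ conjugates the shift by $s$ to the shift by $\chi(g)s$. Hence
$N_G[C]$ acts on $\call/\IR$, and it preserves the pseudometric
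\[
\rho(\gamma,\gamma')=\inf_{s}\,\sup_{t}\,d_X(\gamma(t),\gamma'(t+s)).
\]

\begin{lemma}\label{lem:almost}
Let $N\subseteq N_G[C]$ be a subgroup containing $c^p$, and let
$\gamma\in\call$ be $L$-Lipschitz with period $p$. Let $\mu>0$ be such that for
every $t$ the elements of $N$ moving $\gamma(t)$ by at most $\mu$ generate a
finite group. Put $m=2\lceil2Lp/\mu\rceil$ and $\eta=\mu/(4m)$. Then
\[
S=\{g\in N\mid\rho(g\cdot\gamma,\gamma)<\eta\}
\]
generates a group commensurable with $C$.
\end{lemma}

\begin{proof}
For $g\in S$ there is a map $\alpha_g(t)=\chi(g)t+s_g$ with
$d_X(g\gamma(t),\gamma(\alpha_g(t)))<\eta$ for all $t$. If $|\chi(g)|\ne1$,
then $\alpha_g$ has a fixed point. This forces $g$ to have finite order, which
is incompatible with $|\chi(g)|\neq 1$. So $\alpha_g$ is an isometry. By
composing, we find for each $g\in S^m$ a map $\alpha_g(t)=\pm t+s_g$ with
$d_X(g\gamma(t),\gamma(\alpha_g(t)))\le\mu/4$ for all $t$.

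Let $K$ be generated by the elements of $N$ which move every point of $\gamma$
by at most $\mu$. It is finite and normalized by $c^p$. So
$P=K\langle c^p\rangle$ is a group commensurable with $C$.

Divide $\IR/p\IZ$ into $m/2$ intervals of length at most $\mu/(2L)$. Sort the
elements $g\in S^m$ into $m$ classes according to the sign in $\alpha_g$ and
the interval containing $s_g$. If $g$ and $h$ are in the same class, then
$\alpha_g^{-1}\alpha_h$ is the translation by $ap+s$ for some $a\in\IZ$ and
$|s|\le\mu/(2L)$. Hence for all $t$
\[
d_X\bigl(g^{-1}h\gamma(t),c^{ap}\gamma(t)\bigr)\le\mu/4+\mu/4+L|s|\le\mu,
\]
and so $gP=hP$. Thus the increasing subsets $S^jP/P$ of $N/P$, $0\le j\le m$,
have at most $m$ elements, and two consecutive ones agree. As $S=S^{-1}$, the
group $\langle S\rangle$ has a finite orbit through the coset $P$. Since it
contains $c^p$, it is commensurable with $C$.
\end{proof}

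For $R>0$ define $T_R\colon\call\to\call$ by letting $(T_R\gamma)(t)$ be the
barycenter of $\gamma|_{[t-R,t+R]}$ with respect to normalized Lebesgue
measure. This map preserves periods, commutes with shifts and satisfies
$g\cdot T_R\gamma=T_{|\chi(g)|R}(g\cdot\gamma)$. By~\eqref{bar1} it increases
neither Lipschitz constants nor uniform distances.

\begin{lemma}\label{lem:drift}
Let $\calb\subseteq\call$ be a set of curves of period $p$ which are uniformly
bounded on $[0,p]$. Let $R_0>0$ and $x_0\in X$. Then
$d_X(T_R^n\gamma(t),x_0)=o(\sqrt n)$, uniformly for $\gamma\in\calb$,
$R\le R_0$ and $t\in[0,p]$.
\end{lemma}

\begin{proof}
Put $\ell=\ell(c)$ and let $\epsilon>0$. Joining the points of a suitable
$C$-orbit by geodesics gives an $(\ell+\epsilon)$-Lipschitz curve $\beta$ of
period $1$. Put $\beta_n=T_R^n\beta$. For $a\ge0$ and $j=\lceil a\rceil$ we
have
\[
d_X(\beta_n(t),\beta_n(t+a))\ge j\ell-(j-a)(\ell+\epsilon)\ge a\ell-\epsilon.
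\]
So for every point $x$ the mean of the two numbers
$d_X(\beta_n(t\pm s),x)^2$ is at least $\ell^2s^2-\ell|s|\epsilon$.
By~\eqref{bar2} the functions $h_n(t)=d_X(\beta_n(t),\beta(0))^2$ satisfy
\[
h_{n+1}(t)\le\frac1{2R}\int_{-R}^Rh_n(t+s)\,ds-\frac{\ell^2R^2}3+\ell R\epsilon.
\]
Induction gives $h_n(t)\le(\ell+\epsilon)^2t^2+n\kappa$, where
$\kappa=(2\ell\epsilon+\epsilon^2)R_0^2/3+\ell R_0\epsilon$. The uniform
distance between $T_R^n\gamma$ and $\beta_n$ is bounded independently of
$\gamma$, $R$ and $n$. Since $\kappa\to0$ for $\epsilon\to0$, the claim
follows.
\end{proof}

Let $N\subseteq N_G[C]$ be a subgroup. Call a simplicial $N$-complex
\emph{admissible} if it has finitely many orbits of simplices, the stabilizer
of each simplex fixes it pointwise, and all vertex stabilizers are
commensurable with $C$.

\begin{lemma}\label{lem:family}
For an admissible $N$-complex $Z$ there is an $N$-map
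$\Phi_0\colon Z\to\call/\IR$ with the following property. On each simplex
$\sigma$ it has the form $z\mapsto[u_0(z,\cdot)]$ for a Lipschitz map
$u_0\colon\sigma\times\IR\to X$ whose curves $u_0(z,\cdot)$ have a common
period.
\end{lemma}

\begin{proof}
The stabilizer $N_v$ of a vertex $v$ is infinite and virtually cyclic. So it
acts properly and isometrically on $\IR$, and we can arrange that each
$c^a\in N_v$ translates by $a$. Since finite subgroups have fixed points in
$X$, there is a piecewise geodesic $N_v$-map $\IR\to X$. Its orbit
$\Lambda_v\subseteq\call$ under the shifts is $N_v$-invariant. Making this
choice once for each orbit of vertices, we get $g\cdot\Lambda_v=\Lambda_{gv}$
for all $g\in N$.

For vertices $v,w$, the bijections $\Lambda_w\to\Lambda_v$ commuting with
shifts form an affine line, on which $N_v\cap N_w$ acts affinely by
conjugation. A non-trivial power of $c$ acts trivially, so there is a fixed
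point $\phi_{vw}$. Choosing it once for each orbit of ordered pairs, we get
$g\phi_{vw}g^{-1}=\phi_{gv,gw}$.

Let $\sigma$ have vertices $v_0,\dots,v_k$. Choose $\gamma_i\in\Lambda_{v_i}$
and write $\phi_{v_iv_j}(\gamma_j)=\gamma_i(\,\cdot+b_{ij})$. For
$z=\sum_iz_iv_i$ let $u_0(z,t)$ be the barycenter of the points
\[
\textstyle\gamma_i\bigl(t+\sum_jz_jb_{ij}\bigr),\qquad i=0,\dots,k,
\]
with weights $z_i$. The $\gamma_i$ have a common period, so these points have
bounded mutual distances. Hence $u_0$ is Lipschitz by~\eqref{bar1}.

Shifting each $\gamma_i$ by $s_i$ replaces $b_{ij}$ by $b_{ij}+s_j-s_i$, and
therefore shifts $u_0(z,\cdot)$ by $\sum_jz_js_j$. So the class of
$u_0(z,\cdot)$ depends only on $z$. Using the curves $g\cdot\gamma_i$ for
$g\sigma$ replaces $b_{ij}$ by $\chi(g)b_{ij}$, which shows equivariance.
\end{proof}

\begin{lemma}\label{lem:compress}
Suppose that $N\subseteq N_G[C]$ satisfies condition~{\rm(G)}. Then every
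admissible $N$-complex $Z$ of dimension $k\ge d+1$ has an $N$-map to an
admissible $N$-complex of dimension at most $k-1$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a finite set of representatives for the orbits of simplices.
Take $\Phi_0$ and the maps $u_0$ on the simplices of $\Sigma$ from
Lemma~\ref{lem:family}. Choose a common Lipschitz constant $L$ and a common
period $p$ with $c^p\in N$.

Since $|\chi|=1$ on vertex stabilizers, there is a function
$R\colon Z\to(0,\infty)$ which is affine on simplices and satisfies
$R(gz)=|\chi(g)|R(z)$. Multiplying by a constant, we arrange $R\ge d\cdot p$ on
the simplices of $\Sigma$. Define
\[
\Phi_n(z)=T_{R(z)}^n\Phi_0(z),\qquad u_n(z,\cdot)=T_{R(z)}^nu_0(z,\cdot).
\]
Each $\Phi_n$ is an $N$-map. By~\eqref{bar1}, the map $u_n$ is $L$-Lipschitz in
$t$ and $O(n)$-Lipschitz in $z$ on the simplices of $\Sigma$. Thus the
$N$-invariant pseudometric
\[
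\rho_n(z,z')=\rho(\Phi_{n+1}(z),\Phi_{n+1}(z'))
\]
is bounded by $O(n)\cdot|z-z'|$ on each of them.

By Lemma~\ref{lem:drift} and condition (G) there are numbers
$\mu_n=e^{-o(n)}$ with the following property. If $z\in\sigma\in\Sigma$ and $x$
lies on the curve $u_n(z,\cdot)$ or $u_{n+1}(z,\cdot)$, then the elements of
$N$ moving $x$ by at most $\mu_n$ generate a finite group. Here we use
conjugation by powers of $c^p$ to reduce to parameters $t\in[0,p]$.

\smallskip\noindent\emph{Step 1: Averaging contracts volume.}
Regard a $k$-simplex $\sigma\in\Sigma$ as a subset of $\IR^k$. Choose a linear
subspace $W\subseteq\IR^k$ of dimension $k-1$ along which $R$ is constant. For
almost every $z\in\sigma$, Lemma~\ref{lem:rank} applies to all $u_n$ at $(z,t)$
for almost every $t$. Fix such a $z$ and write $R=R(z)$. Let $q_{n,t}$ be the
restriction of the resulting form to the $k$-dimensional space $W\oplus\IR$.
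It is bounded, measurable and $p$-periodic in $t$. Put
\[
Q_n=\frac1p\int_0^pq_{n,t}\,dt,\qquad\lambda=1+\frac1{2d}.
\]
Since $R\ge d\cdot p$, the mean of a non-negative $p$-periodic function over an
interval of length $2R$ is at most $\lambda$ times its mean over a period. For
$(v,\tau)\in W\oplus\IR$ and small $h$, inequality~\eqref{bar1} gives
\begin{multline}\label{window}
d_X\bigl(u_{n+1}(z+hv,t+h\tau),u_{n+1}(z,t)\bigr)\\
\le\frac1{2R}\int_{t-R}^{t+R}d_X\bigl(u_n(z+hv,s+h\tau),u_n(z,s)\bigr)\,ds.
\end{multline}
Divide by $|h|$ and let $h\to0$. Dominated convergence and the Cauchy--Schwarz
inequality yield $q_{n+1,t}\le\lambda Q_n$ for almost all $t$.

Suppose that $Q_n$ is definite. As $q_{n+1,t}$ has rank at most $d$, its trace
with respect to $Q_n$ is at most $\lambda d=d+\frac12$. The same then holds for
its mean $Q_{n+1}$. The inequality between the arithmetic and the geometric
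mean gives
\[
\det Q_{n+1}\le\theta\cdot\det Q_n,\qquad\text{where }
\theta=\bigl((d+\tfrac12)/k\bigr)^k<1.
\]
This also holds if $Q_n$ is degenerate, because $Q_{n+1}\le\lambda Q_n$.

The element $c^p$ has infinite order, so it moves $u_n(z,0)$ by more than
$\mu_n$. Hence $u_n(z,\cdot)$ has length at least $\mu_n$ on $[0,p]$, and
$Q_n(0,1)\ge(\mu_n/p)^2$. The quadratic form
$\overline Q_n(v)=\min_\tau Q_n(v,\tau)$ on $W$ therefore satisfies, uniformly
in $z$,
\begin{equation}\label{det}
\det\overline Q_n=\frac{\det Q_n}{Q_n(0,1)}\le e^{o(n)}\,\theta^n.
\end{equation}

Now let $f_1,\dots,f_k\colon Z\to\IR$ be $N$-invariant functions which are
$1$-Lipschitz for $\rho_n$. On $\sigma$ they are $O(n)$-Lipschitz, so we may
assume that they are differentiable at $z$. The supremum over $t$ of the left
side of~\eqref{window} is at least $\rho_n(z+hv,z)$. The right side is at most
$\lambda$ times the mean of its integrand over a period. Letting $h\to 0$ and
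minimizing over $\tau$, we get
$|Df_i(v)|\le\lambda\,\overline Q_n(v)^{1/2}$ for $v\in W$.

By Hadamard's inequality, any $k-1$ of the linear forms $Df_i|_W$ have
determinant at most $\lambda^{k-1}(\det\overline Q_n)^{1/2}$ in absolute value.
In the direction normal to $W$ the derivatives are $O(n)$. So by~\eqref{det}
the Jacobian of $(f_1,\dots,f_k)$ is at most $e^{o(n)}\theta^{n/2}$ in absolute
value almost everywhere on $\sigma$. Simplices of dimension less than $k$ are
mapped to null sets. By invariance and the area formula we obtain
\begin{equation}\label{volume}
\operatorname{vol}_k\bigl((f_1,\dots,f_k)(Z)\bigr)\le e^{o(n)}\,\theta^{n/2},
\end{equation}
with a bound which does not depend on the functions $f_i$.

\smallskip\noindent\emph{Step 2: A covering of multiplicity at most $k$.}
Let $\eta$ be the number assigned to $L$, $p$ and $\mu_n$ in
Lemma~\ref{lem:almost}, and put $\delta=\eta/6$. Then $\delta=e^{-o(n)}$.
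Choose points $z_1,\dots,z_J$ in the simplices of $\Sigma$ such that every
point of these simplices has $\rho_n$-distance less than $\delta$ from one of
them. This is possible with $J=O((n/\delta)^k)=e^{o(n)}$. The functions
\[
f_i(z)=\inf_{g\in N}\rho_n(z,gz_i),\qquad i=1,\dots,J,
\]
are $N$-invariant and $1$-Lipschitz for $\rho_n$.

Choose $a_1,\dots,a_J$ independently and uniformly in $(\delta,2\delta)$.
By~\eqref{volume}, the probability that some $z\in Z$ satisfies $f_i(z)=a_i$
for $k$ different indices $i$ is at most
$J^k\delta^{-k}e^{o(n)}\theta^{n/2}$. This tends to $0$. Fix $n$ and the $a_i$
such that there is no such $z$. Since $N\backslash Z$ is compact, there is
$\kappa\in(0,\delta)$ such that no $z$ satisfies $|f_i(z)-a_i|<\kappa$ for $k$
different indices. Consider the open $N$-invariant sets
\[
U_i=\{z\in Z\mid f_i(z)<a_i+\kappa\text{ and }f_j(z)>a_j-\kappa
\text{ for all }j<i\}.
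\]
They cover $Z$, since $z\in U_i$ for the least $i$ with $f_i(z)<a_i$. If
$z\in U_j\cap U_i$ and $j<i$, then $|f_j(z)-a_j|<\kappa$. So each point lies in
at most $k$ of the $U_i$.

Let $P_i$ be generated by the elements $g\in N$ with $\rho_n(gz_i,z_i)<\eta$.
By Lemma~\ref{lem:almost} it is commensurable with $C$. For $z\in U_i$ there is
$g\in N$ with $\rho_n(z,gz_i)<3\delta$, and the coset $gP_i$ depends only on
$z$ because $6\delta=\eta$. This defines a locally constant $N$-map
$U_i\to N/P_i$.

The non-empty fibers of these maps, for all $i$, form an open covering of $Z$
whose nerve has dimension at most $k-1$. Its vertex stabilizers are conjugates
of the $P_i$, and the vertices of a simplex belong to different indices $i$. A
partition of unity on $N\backslash Z$ subordinate to the sets
$N\backslash U_i$ gives an $N$-map from $Z$ to this nerve. Its image lies in a
subcomplex with finitely many orbits of simplices, and this subcomplex is
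admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:comm}]
Put $N=N_G[C]$ and let $Z$ be an admissible $N$-complex. The stabilizer $N'$ of
a component $Z'$ acts cocompactly on $Z'$ with finitely generated vertex
stabilizers. So it is finitely generated and satisfies (G). The complex $Z$ is
a finite disjoint union of complexes $N\times_{N'}Z'$. Applying
Lemma~\ref{lem:compress} repeatedly to each $N'$ and inducing up, we get an
$N$-map from $Z$ to an admissible $N$-complex of dimension at most $d$.

Let $E$ be the realization of the poset of non-empty finite subsets of $N/C$. A
subgroup belongs to $\calg(C)$ if and only if it preserves such a subset, and
in that case its invariant finite subsets form a directed set. So $E$ is a
model for $E_{\calg(C)}(N)$. As $N$ is countable, $E$ is the union of an
increasing sequence of admissible subcomplexes $E_j$.

Choose $N$-maps $E_j\to Y_j$ with $Y_j$ admissible of dimension at most $d$,
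and $N$-maps $Y_j\to E$. The composite is $N$-homotopic to the inclusion. By
cocompactness we may pass to a subsequence such that the map $Y_j\to E$ and
this homotopy take values in $E_{j+1}$. Then $E$ is $N$-homotopy equivalent to
the mapping telescope of cellular approximations of the maps
$Y_j\to E_{j+1}\to Y_{j+1}$. This telescope has dimension at most $d+1$.
\end{proof}

\section{From finite to virtually cyclic subgroups}\label{sec:passage}

\begin{proof}[Proof of Theorem~\ref{the:main}~(ii)]
By assertion (i) and Lemma~\ref{lem:LW}, it suffices to find for each infinite
cyclic $C=\langle c\rangle$ a model for $E_{\calg(C)}(N_G[C])$ of dimension at
most $d+1$. For parabolic $c$ this is Theorem~\ref{the:comm}.

Otherwise $c$ is hyperbolic, and we argue as in~\cite[Section~3]{Lueck}. Since
$\ell(c)>0$, we have $|\chi|=1$. So $N_G[C]$ is the increasing union of the
normalizers $N_j$ of the groups $C_j=\langle c^{j!}\rangle$. The union of the
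axes of $c^{j!}$ is a closed convex subset of the form $Y_j\times\IR$, and
$N_j/C_j$ acts properly and isometrically on $Y_j$
(see~\cite[Theorem~II.6.8 and Proposition~II.6.10]{BH}).

Assertion (i) provides a model $E_j$ for $\eub{(N_j/C_j)}$ of dimension at most
$d$. As an $N_j$-complex it is a model for the family of those members of
$\calg(C)$ which lie in $N_j$. Every member of $\calg(C)$ is finitely generated
and so lies in some $N_j$. Hence the mapping telescope of the complexes
$N_G[C]\times_{N_j}E_j$ is a model of dimension at most $d+1$
(see~\cite[Lemma~4.2 and Theorem~4.3]{LW}).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
The assumption implies that $G$ is countable and acts properly. Let $x\in X$,
$r=d_X(x,x_0)$ and $\mu>0$. Suppose that
$S=\{g\in G\mid d_X(x,gx)\le\mu\}$ generates an infinite group. Then $S^j$ has
at least $j+1$ elements for every $j$. For $j=\lfloor1/\mu\rfloor$ all of them
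move $x_0$ by at most $2r+1$. Hence $1/\mu\le e^{B(1+(2r+1)^2)}$. So $G$ and
all its subgroups satisfy (G), and Theorem~\ref{the:main} applies. The left
half of~\eqref{ineq} holds for all groups.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:manifold}]
Let $x_0$ be the base point. Volume comparison with the space of constant
curvature $-B(1+r^2)$ shows that $B_r(x_0)$ has volume at most $e^{B'(1+r^2)}$
for some $B'$ independent of $r$. Since the action is proper, $G_{x_0}$ is
finite and the balls of some fixed radius around the points of $Gx_0$ are
disjoint. So Corollary~\ref{cor:growth} applies.
\end{proof}

\end{document}
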